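# Grazing syzygies and the first symbol near the Euler point of the planar three-body problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the symbol sequences of three equal masses which start in rigid rotation with virial coefficient $k$. Tanikawa & Mikkola concluded from numerical experiments that the regions of the first symbol are bounded by a binary collision curve joining the Euler point to the Lagrange point. We show that the structure at the Euler point is different. For every $0<k<1$, a curve of orbits which touch a collinear configuration without crossing it issues from the Euler point. No curve of collision orbits reaches this point if the longest side stays the same until the collision. For small $k$, no curve of first-syzygy collisions of any kind joins the two points, and the boundary between symbols 1 and 2 contains grazing orbits.

## 1. Introduction

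Syzygies are best understood at zero angular momentum (Montgomery 2002, 2007; Moeckel et al. 2012). For the equal-mass free-fall problem, Link et al. (2026) recently proved that the order of the three sides is kept up to the first syzygy, which determines the first symbol. With angular momentum, Moeckel & Montgomery (2015) realized prescribed syzygy sequences, and Tsygvintsev (2026) obtained necessary conditions for a bounded orbit to have no syzygy. These works do not describe how symbols divide an initial condition plane with angular momentum.

That question was taken up by Tanikawa & Mikkola (2008, hereafter TM). They argued that the middle body cannot be tangent to the syzygy line, so that boundaries of symbol regions must be collision curves. Their main numerical conclusion for nonzero angular momentum is that such a curve connects the Euler and Lagrange points.

Here we determine the Euler end of this picture by proof. Tangencies do occur, and they form a curve ending at the Euler point. The method combines two known ingredients. One is Hamilton's hodograph integral of the Kepler problem, which we apply to each side of the triangle. The other is the torque equations, whose signs were also exploited by Link et al. (2026) and Tsygvintsev (2026).

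## 2. Symbols and kinds of syzygies

The masses and the gravitational constant are 1, and the positions $q_j$ are complex numbers. We write $X\cdot Y=\mathrm{Re}\,\bar XY$ and $X\times Y=\mathrm{Im}\,\bar XY$. The sides
$$A=q_1-q_2,\qquad B=q_3-q_1,\qquad C=A+B$$
have lengths $a,b,c$, unit vectors $\hat A,\hat B,\hat C$, and continuous arguments $\phi_a,\phi_b,\phi_c$. Newton's equations give
$$\ddot A=-\frac{2\hat A}{a^2}+\frac{\hat B}{b^2}-\frac{\hat C}{c^2},\qquad \ddot B-\ddot A=3\Big(\frac{\hat A}{a^2}-\frac{\hat B}{b^2}\Big).\tag{1}$$

Twice the signed area is $S=B\times A$, and a *syzygy* is a zero of $S$. A syzygy which is not a collision is *transversal* if $\dot S\neq0$ and *grazing* if $\dot S=0$. As in TM, a change of $S$ from $+$ to $-$ with body $i$ in the middle has symbol $i$, and the opposite change has symbol $i+3$. *Region $i$* is the set of initial points with first symbol $i$. A point whose first syzygy is transversal is interior to its region.

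The concavity of a trajectory does not forbid grazing, because the line through the outer bodies turns as well. At a syzygy without collision we have $\ddot S=2\dot B\times\dot A$, which need not vanish.

Put $\ell_a=A\times\dot A$, and define $\ell_b,\ell_c$ likewise. With $J$ the total angular momentum,
$$\dot\ell_a=-S(b^{-3}-c^{-3}),\qquad \dot\ell_b=S(a^{-3}-c^{-3}),\qquad \ell_a+\ell_b+\ell_c=3J.\tag{2}$$
We also use the Jacobi vector $Y=C-A/2$, with length $H$, argument $\phi_Y$ and $\ell_Y=Y\times\dot Y$. It satisfies
$$J=\tfrac12\ell_a+\tfrac23\ell_Y.\tag{3}$$

Near a collision of bodies 1 and 2 we use the regularization of Levi-Civita (1920). Write $A=\xi^2\hat Y$, $\xi=\xi_1+i\xi_2$, and $ds=dt/a$. Then $\xi$ and $Y$ are analytic in $s$ and in the initial data, and the collision is a simple zero of $\xi$. Moreover,
$$S=2H\xi_1\xi_2,\qquad c^2-b^2=2H(\xi_1^2-\xi_2^2).\tag{4}$$
In particular, every orbit close to a collision orbit has a syzygy during the same close approach.

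## 3. Orbits which keep their longest side

### 3.1 The initial conditions

Bodies 2 and 3 start at $-1/2$ and $1/2$, and body 1 starts at $x+iy$ with $y>0$. TM give the triangle the largest angular momentum compatible with its kinetic energy. By the Cauchy–Schwarz inequality this is a rigid rotation, which we take counterclockwise with angular velocity $\Omega$. The virial coefficient $k$ is the ratio of the kinetic energy to the absolute value of the potential energy. Since $J>0$, there is no triple collision.

The *Euler point* is $x=y=0$. Let $0<k<1$ and $e=2k-1$. After rescaling to $J=1$, the orbit of the Euler point is
$$A=B=ae^{if},\qquad \frac1a=5(1+e\cos f),\qquad \ell_a=\ell_b=\tfrac12,\quad\ell_c=2,\tag{5}$$
with $f=0$ at $t=0$. Except in §4.3, all orbits are rescaled to $J=1$.

Call a collision-free time interval *direct* if $S\ge0$ and $c\ge a,b$ on it. Call a first syzygy *direct* if $c\ge a,b$ up to its instant. By (2), $\ell_a$ is nonincreasing and $\ell_b$ is nondecreasing on a direct interval.

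The angular momentum of a colliding pair tends to zero, and $\ell_b(0)>0$. So a direct collision can only involve bodies 1 and 2. Before such a collision $\ell_a>0$, by monotonicity and analyticity. Also $\dot\ell_a=O(a^2)$ and $a$ is eventually decreasing, so
$$\ell_a/a\to0\quad\text{at the collision.}\tag{6}$$

### 3.2 A monotone quantity

Define
$$m=\frac1{\ell_a}-\frac1{\ell_b},\qquad W=\frac{\dot B-\dot A}{3i}+\frac{\hat A}{\ell_a}-\frac{\hat B}{\ell_b},\qquad Z=|W|-m.$$

**Lemma 1.** *On a direct interval with $\ell_a,\ell_b>0$:*

(a) *$Z$ is nonincreasing;*

(b) *$\dot S\ge\ell_b-\ell_a-3cZ$ whenever $S=0$;*

(c) *$(\dot B-\dot A)\cdot i\hat A\le3Z$.*

*Proof.* The derivative of $\hat A$ is $i\hat A\ell_a/a^2$, and similarly for $\hat B$. Hence the forces in (1) cancel in $\dot W$, leaving
$$\dot W=\hat A\,\frac d{dt}\frac1{\ell_a}-\hat B\,\frac d{dt}\frac1{\ell_b}.\tag{7}$$
By (2), $|\dot W|\le\dot m$. This gives (a).

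Expanding $C\times(\dot B-\dot A)$ gives $\ell_b-\ell_a-\dot S$. Therefore
$$\dot S=\ell_b-\ell_a+3C\cdot\Big(\frac{\hat A}{\ell_a}-\frac{\hat B}{\ell_b}-W\Big).\tag{8}$$
When $S=0$ and $c$ is longest, $\hat A=\hat B=\hat C$, and (b) follows.

Finally, $(\dot B-\dot A)\cdot i\hat A=3(W\cdot\hat A+\hat A\cdot\hat B/\ell_b-1/\ell_a)\le 3Z$. ∎

If $Z<0$, then $m>0$, so $\ell_b>\ell_a$. Thus, once $S>0$ and $Z<0$, the area cannot vanish while $c$ is longest and $\ell_a>0$.

### 3.3 The transverse velocity of the pair

**Lemma 2.** *For each $0<k<1$ the Euler point has a neighborhood $\mathcal N$ with the following property. If an orbit starts in $\mathcal N$ and $[0,T]$ is a direct interval on which $\ell_a>0$, then*
$$\frac{\ell_a(T)}{a(T)}\ge\frac52\,e\cos\phi_a(T)+\frac18 .\tag{9}$$

*Proof.* Below, $o(1)$ tends to zero as the initial point tends to the Euler point, uniformly in $T$. For $j=a,b,c$, let $r_j$ be the corresponding length and put
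$$\theta_j(t)=\phi_a(T)-\phi_j(t),\qquad u_j=1-\cos\theta_j,\qquad I_j(t)=\int_0^t\frac{\sin\theta_j}{r_j^2}\,dt .$$
Project (1) on $\nu=i\hat A(T)$ and integrate. This gives
$$\frac{\ell_a(T)}{a(T)}=\dot A(0)\cdot\nu+2I_a(T)-I_b(T)+I_c(T).\tag{10}$$
Since $\dot\theta_j=-\ell_j/r_j^2$, integration by parts gives, as long as $\ell_j>0$,
$$I_j(t)=\frac{u_j(0)}{\ell_j(0)}-\frac{u_j(t)}{\ell_j(t)}+\int_0^tu_j\,d\frac1{\ell_j}.\tag{11}$$
In particular $I_b(T)\le u_b(0)/\ell_b(0)$. Note also that $u_a(T)=0$ and $d(1/\ell_a)\ge0$.

The function $\ell_c$ may change sign, so we split $I_c$. Let $t_2$ be the last time in $[0,T]$ at which $\ell_c\ge\frac9{16}(2-\ell_a)$. This inequality holds at $t=0$.

*After $t_2$.* By (3), $\ell_c<\frac34\ell_Y$. As $H\le c$, we get $\dot\phi_c\le\frac34\dot\phi_Y$. The angle $\beta=\phi_c-\phi_Y$ lies in $[0,\pi/6]$, because $Y=C-A/2$, $S\ge 0$ and $a\le c$. The last differential inequality reads $\dot\phi_c\le-3\dot\beta$. Hence $\phi_c(T)-\phi_c(t)\le\pi/2$ for $t\ge t_2$.

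The angle $\phi_a-\phi_c$ at body 2 lies in $[0,\pi/2]$, and $\phi_a$ increases. So $0\le\theta_c\le\pi$ on $[t_2,T]$, and $I_c(T)\ge I_c(t_2)$.

*Before $t_2$.* Put $\lambda=\ell_a(t_2)$ and $\kappa=\frac98+\frac7{16}\lambda$. The sum $\ell_a+\ell_c=3-\ell_b$ is nonincreasing, so
$$\ell_c\ge\kappa-\ell_a\ge\tfrac58-o(1)\qquad\text{on }[0,t_2].$$
The integrand of (11) for $j=c$ is negative only where $\dot\ell_c>0$. There $b<a$ and $\dot\ell_c\le|\dot\ell_a|$, by (2). The side $b$ is then the shortest, so $\theta_c-\theta_a\le\pi/3$. The triangle inequality for chords of the unit circle gives
$$u_c\le\big(\sqrt{u_a}+\sqrt{1/2}\big)^2\le3u_a+\tfrac34 .$$
Since $\ell_c/\ell_a\ge\frac54-o(1)$, we have $3/\ell_c^2\le2/\ell_a^2$. Thus the contribution of $3u_a$ is absorbed by the term $2\int u_a\,d(1/\ell_a)$ of $2I_a$.

What remains of the negative terms in (10) is at most
$$\frac2{\kappa-\lambda}+\frac34\int_\lambda^{\ell_a(0)}\frac{d\ell}{(\kappa-\ell)^2}=\frac{20}{9(2-\lambda)}+\frac{12}{10+7\lambda}+o(1).$$
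The right side is convex in $\lambda$. Its values at $\lambda=0$ and $\lambda=1/2$ are $104/45$ and $64/27$, so it is at most $64/27+o(1)$.

*The initial terms.* By (5), with $\phi=\phi_a(T)$, they add up to
$$\tfrac52(1+e)\cos\phi+\big(4-2+\tfrac12\big)(1-\cos\phi)+o(1)=\tfrac52(1+e\cos\phi)+o(1).$$
Since $\frac52-\frac{64}{27}=\frac7{54}>\frac18$, (9) follows. ∎

## 4. Boundaries near the Euler point

### 4.1 The grazing curve

Write $x=-r\cos\psi$ and $y=r\sin\psi$, with $0<\psi<\pi$.

**Theorem 1.** *For each $0<k<1$ there are $r_0>0$ and a continuous function $\Psi:[0,r_0)\to(0,\pi)$ such that, for $0<r<r_0$:*

(a) *if $\psi>\Psi(r)$, the first syzygy is direct and the first symbol is 1;*

(b) *if $\psi=\Psi(r)$, the first syzygy is direct and grazing, and $S$ does not change sign there;*

(c) *if $\psi<\Psi(r)$, there is no syzygy as long as $c$ is the longest side and $\ell_a>0$.*

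*Proof.* The quantities $S,m,W$ vanish on the orbit (5). By (2), (7) and (8), their first variations obey
$$\dot S=\frac m4+6a\,(m-W\cdot n),\qquad \dot m=\frac{7S}{a^3},\qquad \dot W=\dot m\,n,\tag{12}$$
where $n=e^{if}$. Let $(S_\psi,m_\psi,W_\psi)$ be the solution obtained by differentiating in $r$ at $r=0$, for $0\le\psi\le\pi$. It is linear in $(\cos\psi,\sin\psi)$. The initial rotation is rigid, so $\dot S_\psi(0)=0$. The value $S_\psi(0)$ is a positive multiple of $\sin\psi$.

The open convex cone
$$\mathcal K=\{S>0,\ |W|<m\}$$
is forward invariant under (12), since in it $\dot S>0$ and $m-|W|$ is nondecreasing.

*Step 1: $S_0(t)>0$ for all $t>0$.* For $\psi=0$, the initial value $m_*$ of $m$ is positive, and $W(0)$ is real. The condition $\dot S(0)=0$ gives $W(0)=m_*\big(1+1/(24a(0))\big)$. Using $1/a-\cos f/a(0)=5(1-\cos f)$, we obtain
$$\dot S=\frac{29}4m_*a(1-\cos f)+\frac{m-m_*}4+6a\int_0^t\big(1-n(t)\cdot n(t')\big)\,dm(t').$$
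The last two terms are $O(t^3)$, so $S_0$ begins as a positive multiple of $t^3$. They are nonnegative as long as $S\ge0$. Hence $S_0$ stays positive.

*Step 2: if $S_\psi\ge0$ for all $t\ge0$, the solution enters $\mathcal K$.* Under this hypothesis $m$ is nondecreasing, and so is $m-W\cdot\nu$ for each fixed unit vector $\nu$.

Suppose first that $m\to\infty$. Since $m-W\cdot n$ is bounded below, (12) gives $S\to\infty$, so eventually $\dot m\ge1$. From then on, $m-W\cdot\nu$ gains at least a fixed positive amount in each period, uniformly in $\nu$. Thus $m-|W|\to\infty$.

Suppose instead that $m$ is bounded. Then $S$ is integrable, $m$ and $W$ have limits $m_\infty$ and $W_\infty$, and $\dot S$ is bounded. Hence $S\to0$. The periodic function to which $\dot S$ is asymptotic must therefore vanish:
$$\tfrac54(1+e\cos f)\,m_\infty+6m_\infty-6W_\infty\cdot n\equiv0 .$$
Averaging in $f$ gives $m_\infty=0$, and then $W_\infty=0$. It follows that $|W(0)|\le-m(0)$, and $m(0)<0$ because the solution is not zero. Now (12) gives $\dot S(0)\le m(0)/4<0$, a contradiction.

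*Step 3: the critical direction.* Let $\psi_k$ be the largest $\psi$ for which $S_\psi\ge0$ for all $t\ge0$. We have $\psi_k<\pi$, since $S_\pi=-S_0$. By Step 2 and the convexity and openness of $\mathcal K$, there are $F,\varepsilon>0$ such that all solutions with $0\le\psi\le\psi_k+\varepsilon$ lie in $\mathcal K$ at time $F$.

If $S_{\psi_k}$ were positive on $(0,F]$, slightly larger $\psi$ would also give $S_\psi\ge0$ on $[0,F]$. (When $\psi_k=0$, use $S_{\pi/2}(0)>0$ near $t=0$.) These solutions then stay in $\mathcal K$, contradicting maximality. So $S_{\psi_k}$ has a zero in $(0,F)$, and $\psi_k>0$ by Step 1.

Now use the identity
$$S_\psi\sin\psi_k=S_{\psi_k}\sin\psi-S_0\sin(\psi-\psi_k).$$
It shows that $\min_{[0,F]}S_\psi$ is positive for $0<\psi<\psi_k$ and negative for $\psi_k<\psi\le\pi$. It also shows that $\partial_\psi S_\psi<0$ at $\psi=\psi_k$ at every zero of $S_{\psi_k}$.

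*Step 4: the nonlinear problem.* For small $r$, the orbit is close to (5) on $[0,F]$. So $c$ is longest and $\ell_a,\ell_b>0$ there. The quotient $S/r$ extends analytically to $r=0$, with value $S_\psi$. Put
$$G(r,\psi)=\min_{[0,F]}S/r .$$
Near $(0,\psi_k)$, this minimum is attained only near zeros of $S_{\psi_k}$. Hence $G$ is strictly decreasing in $\psi$ there, and its zero set is a continuous graph $\psi=\Psi(r)$ with $\Psi(0)=\psi_k$.

Elsewhere $G$ has the sign found in Step 3. This follows from uniform convergence, except when both $\psi$ and $t$ are near zero. For that case, note that $S,\dot S,\ddot S$ vanish at $t=0$ when $y=0$. So $S=yP-xt^3Q$, where $P$ and $Q$ are analytic. Both are positive at $t=x=y=0$, the latter by Step 1. Thus $S>0$ in this case too.

If $G<0$, the area changes sign before time $F$ with body 1 in the middle, which gives (a). If $G=0$, its first zero is an interior minimum, which gives (b). If $G>0$, then $S>0$ on $[0,F]$, and $Z(F)<0$ for small $r$ by Step 3. Lemma 1 gives (c). ∎

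Just beyond the curve, $S$ changes sign at least twice before time $F$. So the symbol sequence acquires the initial word 14 across this curve, although no two bodies come close.

### 4.2 Direct collision curves

**Theorem 2.** *Let $0<k<1$. No connected subset of $\mathcal N$ whose points all have a direct collision as first syzygy has the Euler point in its closure. In particular, no curve of direct collisions ends at the Euler point.*

*Proof.* For such an initial point, let $\Phi$ be the limit of $\phi_a$ at the collision.

The function $\Phi$ is continuous on the set of these points. Indeed, a neighboring orbit has no earlier collision, and by §2 it has a syzygy during the same close approach. If its first syzygy is a collision, that collision therefore belongs to this approach. Continuity of $\Phi$ now follows because the zero of $\xi$ is simple.

By (6) and (9), $e\cos\Phi\le-1/20$. On a connected set, $\Phi$ thus stays in an interval of length less than $\pi$. On the other hand, orbits starting near the Euler point follow (5) for arbitrarily many revolutions, and $\phi_a$ increases until the collision. So $\Phi\to\infty$ as the initial point tends to the Euler point. ∎

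If $|2k-1|<1/20$, the right side of (9) has a positive lower bound. Then $\ell_a$ never vanishes on the initial direct interval, and $\mathcal N$ contains no direct collision at all. For these $k$ and small $r$, the first syzygy is direct exactly when $\psi\ge\Psi(r)$.

### 4.3 The first symbol for small $k$

For small $k$ the restriction to direct collisions can be removed. Let $\Gamma$ consist of the top and the two vertical sides of the rectangle $|x|\le x_0$, $0<y\le y_0$.

**Theorem 3.** *Fix sufficiently small $x_0,y_0>0$. For all sufficiently small $k>0$, every point of $\Gamma$ has a first syzygy, and this syzygy is not a collision. The contour $\Gamma$ meets both region 1 and region 2. It contains boundary points of these regions, and all such points have a grazing first syzygy.*

*Consequently, no curve of first-syzygy collisions in $y>0$ joins the Euler point to the Lagrange point.*

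*Proof.* We keep the original scale $c(0)=1$. Then $\Omega\to0$ uniformly on $\Gamma$ as $k\to0$.

*Step 1: points with an early syzygy.* For $x=y=\Omega=0$, the bodies fall to triple collision at a time $t_c$, with $a^3\sim\frac{45}8(t_c-t)^2$. By (1), a small height $h$ of body 1 above the line obeys the linearized equation
$$\ddot h=-\frac3{a^3}\,h,\qquad \frac3{a^3}\sim\frac8{15}(t_c-t)^{-2}.$$
Since $8/15>1/4$, Sturm comparison shows that $h$ changes sign before $t_c$. Choose $t_1<t_c$ with $h(t_1)<0$, where $h(0)=1$ and $\dot h(0)=0$.

The area vanishes identically when $y=0$ and $x\Omega=0$. So on $[0,t_1]$, for small $x,y,\Omega$,
$$S=yP+x\Omega Q,\qquad P|_{t=0}=1,\qquad Q=O(t^2),\tag{13}$$
with analytic $P$ and $Q$, and $P(t_1)<0$. Hence there is a constant $M$, independent of $x_0$ and $y_0$, such that $S(t_1)<0$ whenever $y\ge M|x|\Omega$. For these points the first syzygy is not a collision, and the first symbol is 1.

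*Step 2: the remaining points.* These have $x=\pm x_0$ and $y=\eta x_0\Omega$, with $0<\eta<M$. As $k\to0$, they converge to the initial data of a collinear free fall.

Take $x=-x_0$. On the collinear orbit, $\ddot b-\ddot a=3(a^{-2}-b^{-2})>0$, $\ddot c\le-4$ and $\ddot H\le-3$. So this orbit ends in a collision of bodies 1 and 2, with $b\ge2x_0$.

Fix a short window of regularized time around this collision. For small $k$, the side $c$ is longest and there is no collision before the window. Within the window, $\xi_1$ decreases through zero and $|d\xi_2/d\xi_1|\le1/2$. Up to the instant $\xi_1=0$ we also have $c\le1-t^2$.

By (4), a first syzygy occurs no later than that instant. If it is a collision, then $|\xi_2|\le\xi_1/2$ in the preceding part of the window, so the collision is direct.

For $x=+x_0$, the same reasoning applies to bodies 1 and 3. A direct collision of these two is impossible (§3.1), so that side is settled.

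*Step 3: no direct collision for $x=-x_0$.* Let $\gamma=\phi_a-\phi_b$. At $t=0$,
$$\ell_b-\ell_a=2x_0\Omega,\qquad |\dot B-\dot A|=2\Omega\sqrt{x_0^2+y^2},\qquad 1-\cos\gamma\le20y^2,$$
and
$$\Big|\frac{\hat A}{\ell_a}-\frac{\hat B}{\ell_b}\Big|=\Big(m^2+\frac{2(1-\cos\gamma)}{\ell_a\ell_b}\Big)^{1/2}\le m+\frac{1-\cos\gamma}{\ell_b-\ell_a}.$$
By Lemma 1(a), on the initial direct interval and as long as $\ell_a>0$,
$$3Z\le x_0\Omega\,(2+31\eta^2).\tag{14}$$

On the same interval, put $\chi=\phi_a-\phi_Y\in[0,\pi/2]$. Since $B-A=Y-\frac32A$,
$$(\dot B-\dot A)\cdot i\hat A=\frac{\ell_Y}H\cos\chi-\dot H\sin\chi-\frac32\frac{\ell_a}a .$$
The acceleration $\ddot Y=-\frac32(\hat B/b^2+\hat C/c^2)$ is continuous through the close approach, and $\ell_Y=O(\Omega)$. So $\ddot H\le-2$ for small $k$, and $\dot H\le-2t$. By (3), $\ell_Y$ is nondecreasing. Hence $\ell_Y/H\ge\Omega H(0)\ge\frac34\Omega$.

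The first two terms on the right add up to at least $\frac38\Omega$. This is clear if $\chi\le\pi/3$. Larger $\chi$ occurs only in the window, where $-\dot H$ is bounded away from zero. Lemma 1(c) and (14) now give
$$\frac32\frac{\ell_a}a\ge\Omega\Big(\frac38-x_0(2+31M^2)\Big).$$
We take $x_0$ so small that the right side is positive. Then $\ell_a$ stays positive, and (6) excludes a direct collision.

*Step 4: a point of region 2.* Take $x=-x_0$ and a small fixed $\eta$. Suppose that $S$ first vanishes at a time $t$ of the direct interval, so that $\dot S\le0$ there. Lemma 1(b) and (14) give $c\,(2+31\eta^2)\ge2$, hence $c\ge1-16\eta^2$. Since $c\le1-t^2$, we get $t\le4\eta$. But then (13) gives
$$S\ge x_0\Omega\big(\eta/2-O(\eta^2)\big)>0,$$
a contradiction.

So $S$ stays positive until the direct interval ends, at $\xi_1=\xi_2>0$ in the window. Because $|d\xi_2/d\xi_1|\le1/2$, the coordinate $\xi_2$ remains positive until $\xi_1$ changes sign. At that instant $A$ is opposite to $Y$, so body 2 is in the middle. This point lies in region 2.

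The connected set $\Gamma$ therefore contains boundary points of regions 1 and 2. Their first syzygy exists, and it is neither a collision nor transversal. So it is grazing. Finally, every curve in $y>0$ from the Euler point to the Lagrange point crosses $\Gamma$. ∎

## 5. Conclusions

For three equal masses in rigid rotation, we have proved the following.

(i) For every $0<k<1$, a curve of grazing orbits ends at the Euler point. It bounds a sector of first symbol 1. The absence of tangencies asserted in TM thus fails throughout this range.

(ii) For every $0<k<1$, no curve of direct binary collisions ends at the Euler point.

(iii) For small $k>0$, no curve of first-syzygy collisions connects the Euler and Lagrange points, contrary to the numerical conclusion of TM. On a contour enclosing the Euler point, the boundary of regions 1 and 2 consists of grazing orbits.

The threshold for $k$ in (iii) is not explicit. For larger $k$, we have not excluded first-syzygy collisions which follow a change of the longest side. The spiral which TM observed at the Lagrange point is not settled here.
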